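# On the edge effect of a thin perforated wall in the three-dimensional Helmholtz problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Helmholtz equation in two three-dimensional cavities joined by a rigid perforated plate whose period and thickness are of order $\delta$. The perforated area is an arbitrary smooth plane domain, bounded by a re-entrant edge of angle $\Theta\in(\pi,2\pi]$. A curved edge cuts the lattice of holes in a non-periodic way, so the corner expansions known in two dimensions do not carry over. We prove that the edge nevertheless has an effective description. Beyond the terms of surface homogenization, the solution contains a term of order $\delta^{2\pi/\Theta}$ radiated by the edge. Its density is the edge intensity of the limit solution multiplied by a Hölder continuous function of the direction of the edge. For $\Theta=2\pi$ it is preceded by a term of order $\delta\ln(1/\delta)$. The expansion holds whenever the edge points with rational normal have zero length, without any Diophantine condition, and the remainder gains a power of $\delta$ for edges of finite type. We also show that the edge term is nonzero in general, and that on straight rational parts of the edge it oscillates with the position of the lattice.

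## Introduction

This article concerns the transmission of sound through a perforated plate of finite size in three dimensions. The holes sit on a lattice of small period $\delta$, and the perforated area ends at a re-entrant edge. Our aim is to describe the solution by terms that can be computed without resolving the holes, accurately enough to see where the plate ends.

Away from its ends, a perforated wall is described by surface homogenization: a periodic boundary layer produces transmission conditions for the macroscopic field. We refer to Sánchez-Palencia [19] and to [4, 14, 16, 20] for such results, several of which hold in three dimensions.

The ends of a thin layer have been analysed in two dimensions. Caloz, Costabel, Dauge and Vial [5] treated a homogeneous layer on a polygon, and Nazarov [18] a sector with a periodic boundary. Delourme, Schmidt and Semin obtained a complete expansion for the Poisson problem with a perforated wall of finite length [7], and a second order expansion for the Helmholtz problem [21]. The latter is the starting point of this work. It shows that a corner of angle $\Theta$ contributes a term of order $\delta^{2\lambda}$, where $\lambda=\pi/\Theta$. More recently, Baudet [2, 3] obtained expansions at any order, and effective models, for finite homogeneous coatings in the plane.

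In two dimensions the wall has two end points, and each is described by one fixed near field problem. In three dimensions it ends along a curve that meets the lattice in every direction. The near field problem is then three-dimensional, has no period along the edge, and changes with the point of the edge and with $\delta$. To our knowledge, neither the form of the edge term nor its existence was known in this setting. For $\pi<\Theta<2\pi$ we prove that
$$u^\delta=u+\delta u_1+\delta^{2\lambda}\mathcal E[\mu(n)]+o(\delta^{2\lambda}).$$
Here $\mathcal E[\mu(n)]$ is a field radiated by the edge, $n$ is the normal to the edge, and $\mu$ depends only on the angle and the design of the perforation. We also treat $\Theta=2\pi$, a perforated patch in a rigid partition. There the edge effect is larger than the surface correction $\delta u_1$.

The proof does not construct the near field to high order. A reciprocity identity expresses $u^\delta-u$ as an integral over the plate, whose part near the edge is localized by a decay estimate and then averaged along the edge. Several ingredients are adapted from elsewhere. The decay estimate uses the compactness method of Avellaneda and Lin [1]. The dyadic construction of the near field is in the spirit of the corner correctors of Josien, Raithel and Schäffner [13]. Averaging along a curved boundary, and the special role of rational normals, are familiar from oscillating Dirichlet problems [9, 10, 15]. A logarithm like ours occurs in the Robin problem studied by Costabel and Dauge [6].

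Section 1 describes the problem and states the results. Sections 2 and 3 analyse the far field and the near field, and Section 4 matches them. The theorems are proved in Section 5. Standard technical results are collected in the appendices.

## 1. Setting and main results

We first define the problem (Section 1.1), then the terms of the expansion (Section 1.2), and finally state the theorems (Section 1.3).

### 1.1 Description of the problem

#### 1.1.1 The domain with a perforated wall

We write $x=(x',x_3)$, and $\nabla'$ for the gradient in $x'$. Let $\Gamma$ be a bounded smooth domain of the plane $x_3=0$. Its boundary $E$, the *edge*, is parametrized by arclength $s\mapsto\gamma(s)$. We denote by $n(s)$ its outward normal in the plane, and by $d(x')$ the distance from $x'\in\Gamma$ to $E$.

Let $\Omega^\pm\subset\{\pm x_3>0\}$ be bounded Lipschitz domains such that $\Omega=\Omega^+\cup\Gamma\cup\Omega^-$ is open. Near $E$, we assume that $\Omega$ consists of the points
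$$\gamma(s)+r\cos\theta\,n(s)+r\sin\theta\,e_3,\qquad r>0,\quad 0<\theta<\Theta,$$
with $\Theta\in(\pi,2\pi]$. Thus $\Gamma$ corresponds to $\theta=\pi$. We set
$$\lambda=\pi/\Theta\in[\tfrac12,1),\qquad \sigma=(1-\lambda)/2 .$$

Let $Y=(-\frac12,\frac12)^2$ and $h>0$. The canonical hole is a Lipschitz domain $\omega$ with $\overline\omega\subset Y\times[-h,0]$. Its boundary contains a nonempty relatively open part of each of the planes $X_3=0$ and $X_3=-h$. These parts are its *mouths*. Given a margin $a\ge1$ and a lattice position $y\in\mathbb R^2$, holes are drilled at the points of
$$\mathcal J^\delta=\{j\in\delta(\mathbb Z^2+y)\cap\Gamma:\ d(j)>a\delta\}.$$
The domain $\Omega^\delta$ is obtained by lowering $\Omega^-$ by $h\delta$ and joining it to $\Omega^+$ through the channels $j+\delta\omega$, $j\in\mathcal J^\delta$. The union of the channels is denoted by $\omega^\delta$, and the squares $j+\delta Y$ are the *drilled cells*.

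We identify the lowered copy of $\Omega^-$ with $\Omega^-$. Let $P:\Omega^\delta\to\Omega$ be this identification, extended by $P(x)=(x',0)$ in the channels. For a function $u$ on $\Omega$ we put $\bar u=u\circ P$. Complex conjugation is written $u^*$.

For $\varphi\in H^1(\Omega^\delta)$, let $\varphi^\pm$ be its traces on $\Gamma$ from $\Omega^\pm$, and let $[\varphi]=\varphi^+-\varphi^-$. To a vector field $G=(G',G_3)$ on $\Gamma$ we associate the functional
$$\ell_G(\varphi)=\int_\Gamma G_3\,[\varphi]\,dx'-\int_{\omega^\delta}G'(x')\cdot\nabla'\varphi\,dx. \tag{1.1}$$

#### 1.1.2 The Helmholtz problem

Let $k>0$. Let $\Gamma_R$ be a nonempty relatively open part of $\partial\Omega^+$ at positive distance from $\Gamma$. We impose an absorbing condition on $\Gamma_R$ and the Neumann condition elsewhere. The corresponding symmetric bilinear form is
$$\mathfrak a_\delta(u,\varphi)=\int_{\Omega^\delta}(\nabla u\cdot\nabla\varphi-k^2u\varphi)-\mathrm ik\int_{\Gamma_R}u\varphi ,$$
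and $\mathfrak a_0$ is the same form on $\Omega$.

Fix $0<\alpha<\operatorname{dist}(\Gamma_R,\Gamma)$ and let $\Omega_\alpha=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>\alpha\}$. The data $f$ belong to $H^1(\Omega_\alpha)'$. This includes a wave incident through $\Gamma_R$. We seek $u^\delta\in H^1(\Omega^\delta)$ and $u\in H^1(\Omega)$ such that
$$\mathfrak a_\delta(u^\delta,\cdot)=f,\qquad \mathfrak a_0(u,\cdot)=f .$$

**Proposition 1.1 (Stability).** *The limit problem is uniquely solvable. For small $\delta$ so is the perturbed one, and $\|w\|_{H^1(\Omega^\delta)}\le C\|\mathfrak a_\delta(w,\cdot)\|_{H^1(\Omega^\delta)'}$ for all $w$, with $C$ independent of $\delta$ and $y$.*

The proof is in Appendix A. Throughout, $v^\delta$ and $v$ denote the solutions for a second datum $g$.

### 1.2 The terms of the expansion

#### 1.2.1 Far field terms

Near $E$, the singular part of $u$ is $c_u(s)\,r^\lambda\cos\lambda\theta$ (Proposition 2.1). We call $c_u$ the *edge intensity* of $u$.

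Let $\mathcal B$ be the periodicity cell, formed by $Y\times(0,\infty)$ and $Y\times(-\infty,-h)$ joined through $\omega$. Let $\chi=(\chi_1,\chi_2,\chi_3)$ be $Y$-periodic, with $\nabla\chi\in L^2(\mathcal B)$, and such that
$$\int_{\mathcal B}\nabla(\xi\cdot\chi)\cdot\nabla\varphi=\int_Y\xi_3[\varphi]-\int_\omega\xi'\cdot\nabla'\varphi \tag{1.2}$$
for all $\xi\in\mathbb R^3$ and all periodic $\varphi$ of finite energy. It exists by the Lax–Milgram lemma, and we fix the additive constants arbitrarily. By Fourier series, for large $|X_3|$ the function $\chi$ is bounded and $|\nabla\chi|\le Ce^{-2\pi|X_3|}$. Define the symmetric matrix
$$M_{il}=\int_{\mathcal B}\nabla\chi_i\cdot\nabla\chi_l-|\omega|\,e_i'\cdot e_l' .$$
Then $M_{33}>0$. We put $m_\Theta=M_{33}/4$ if $\Theta=2\pi$, and $m_\Theta=0$ otherwise. Let
$$\mathfrak b(u,v)=\lim_{z\to0}\Big(\int_{\Gamma\cap\{d>z\}}\big(M\nabla u\cdot\nabla v+k^2|\omega|uv\big)-m_\Theta\ln\frac1z\int_Ec_uc_v\,ds\Big).$$
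By Proposition 2.1 this limit exists and is bounded by $C\|f\|\|g\|$.

For $m\in L^\infty(E)$ we define $u_1$ and $\mathcal E[m]$ in $H^1(\Omega_\alpha)$ by transposition:
$$\langle g,u_1\rangle=\mathfrak b(u,v),\qquad \langle g,\mathcal E[m]\rangle=\int_Em\,c_uc_v\,ds\qquad\text{for all }g\in H^1(\Omega_\alpha)'.$$
Taking for $v$ the Green function of the limit problem gives their point values. The term $u_1$ is the correction of surface homogenization, associated with the transmission conditions
$$[u_1]=(M\nabla u)_3,\qquad[\partial_3u_1]=\operatorname{div}'(M\nabla u)'-k^2|\omega|u .$$
The term $\mathcal E[m]$ is the field radiated by the edge with density $m\,c_u$. We set
$$u^\delta_\Gamma=u+\delta\ln(1/\delta)\,\mathcal E[m_\Theta]+\delta u_1 .$$

#### 1.2.2 Near field terms

Let $n$ and $\tau$ be orthogonal horizontal unit vectors, and let $K$ be the wedge of the points $X=t\tau+r\cos\theta\,n+r\sin\theta\,e_3$ with $0<\theta<\Theta$. In this geometry $\Gamma$ is the half-plane $\{X_3=0,\ d>0\}$, where $d=-X\cdot n$. The function
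$$S^0=r^\lambda\cos\lambda\theta$$
satisfies $\nabla S^0=d^{\lambda-1}\xi(n)$ on this half-plane, with $\xi(n)=\lambda(-\cos\lambda\pi\,n+\sin\lambda\pi\,e_3)$.

Fix a number $A$ that exceeds by $3$ every margin under consideration. A subset $J$ of a translate of $\mathbb Z^2$ is *admissible* if it contains all points of that translate with $d>A$, and none with $d\le 9/10$. The *model wall* $K_J$ is built from $K$ and $J$ as in Section 1.1.1, with $\delta=1$. The main example is
$$J_{n,y}=\{j\in\mathbb Z^2+y:\ d(j)>a\}.$$

On $K_J$ there is a harmonic function $S=S_{n,J}$ that satisfies the Neumann condition and behaves like $S^0$ at infinity (Proposition 3.2). Put
$$\eta_1(t)=(1-|t|)_+,\qquad\eta_2(z)=\min(1,(2-z)_+),\qquad\eta_L=\eta_1(t/L)\,\eta_2(d/L),$$
and, for $L$ a power of $2$,
$$\mu_L(n,J)=\frac1L\,\ell_{\eta_L\nabla S^0}(S_{n,J})-I_L(n), \tag{1.3}$$
$$I_L(n)=\lim_{z_0\to0}\Big(M\xi(n)\cdot\xi(n)\int_{z_0}^\infty\eta_2(z/L)\,z^{2\lambda-2}dz-m_\Theta\ln\frac1{z_0}\Big).$$
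The *edge coefficient* is
$$\mu(n)=\lim_{L\to\infty}\int_{\mathbb T^2}\mu_L(n,J_{n,y})\,dy. \tag{1.4}$$
The limit exists by Section 3.3, and depends only on $n$, $\Theta$, $\omega$ and $a$.

### 1.3 Main results

A direction is *rational* if it is parallel to a nonzero vector of $\mathbb Z^2$. The distribution of the edge with respect to the lattice is measured by the discrepancy
$$\mathcal D(\delta)=\sup_{I,Q}\Big|\,\big|\{s\in I:\gamma(s)/\delta\in Q+\mathbb Z^2\}\big|-|I|\,|Q|\,\Big| .$$
The supremum is taken over arcs $I\subset E$ and axis-parallel squares $Q$ of side at most $1$.

**Theorem 1.2 (Expansion with the edge term).** *Let $\Theta\in(\pi,2\pi]$ and $\beta=(1-\lambda)^2/128$. There are $C$ and $\delta_0>0$ such that, for all $\delta<\delta_0$, all $y$ and all $f$,*
$$\big\|u^\delta-u^\delta_\Gamma-\delta^{2\lambda}\mathcal E[\mu(n)]\big\|_{H^1(\Omega_\alpha)}\le C\,\delta^{2\lambda}\big(\delta+\mathcal D(\delta)\big)^\beta\,\|f\|_{H^1(\Omega_\alpha)'} . \tag{1.5}$$
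*Moreover:*

1. *If the points of $E$ with rational normal have zero length, then $\mathcal D(\delta)\to0$.*
2. *If the curvature of $E$ vanishes only to finite order, then $\mathcal D(\delta)\le C\delta^{c}$ for some $c>0$. This includes all analytic edges.*
3. *For every smooth edge, the mean of $u^\delta$ over $y\in\mathbb T^2$ satisfies (1.5) with $\mathcal D$ replaced by $0$.*

For a given $\Gamma$, only countably many normal directions are taken on a set of positive length. Hence the hypothesis of item 1 holds for all but countably many orientations of the lattice.

**Theorem 1.3 (The edge coefficient).** *The function $\mu=\mu_a$ is Hölder continuous on the whole unit circle. For $1\le a'<a$ in a bounded range, there is $\kappa>0$ such that*
$$\mu_a(n)-\mu_{a'}(n)\ge\kappa\,(a-a')\qquad\text{for all }n .$$
*If $c_u\not\equiv0$, then $\mathcal E[\mu_a(n)]\ne0$ for all margins $a$, with at most one exception.*

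Thus, under the hypothesis of item 1, the error of $u^\delta_\Gamma$ is in general exactly of order $\delta^{2\lambda}$.

The last theorem covers shapes such as rounded rectangles aligned with the lattice. For a rational $n$, let $p(n)\le 1$ be the spacing of the lattice rows orthogonal to $n$.

**Theorem 1.4 (Straight rational parts).** *Suppose that $E$ contains finitely many disjoint segments $E_i$ with rational normals $n_i$, and that in the rest $E_0$ the points with rational normal have zero length. Let $\delta b_i^\delta$ be the distance from $E_i$ to the first drilled row, so that $a<b_i^\delta\le a+p(n_i)$. Then, uniformly in $y$ and in $\|f\|\le1$,*
$$u^\delta=u^\delta_\Gamma+\delta^{2\lambda}\mathcal E[m^\delta]+o(\delta^{2\lambda})\quad\text{in }H^1(\Omega_\alpha),$$
*where $m^\delta=\mu(n)$ on $E_0$ and $m^\delta=\nu(n_i,b_i^\delta)$ on $E_i$. The function $\nu(n,\cdot)$, defined in Section 3.3, is continuous and is not constant on $(a,a+p(n)]$.*

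In particular, some hypothesis on the rational normals is needed for a remainder $o(\delta^{2\lambda})$ in (1.5).

**Remark 1.5.** The exponent $\beta$ is not optimized. We do not reach the accuracy $O(\delta^2)$ obtained in two dimensions in [21], and we do not treat edges with vertices.

## 2. Analysis of the far field and of the boundary layer

This section evaluates the contribution of the plate away from the edge. The sign $\lesssim$ hides constants independent of $\delta$, $y$, $n$, $J$ and of the parameters $L$, $R$ below. A *wall* is either $\Omega^\delta$ or a model wall, for which $\delta=1$. For a ball $B$, we write $\|\cdot\|_B$ for the $L^2$ norm on $P^{-1}(B)$. In weights, $x_3$ stands for $P(x)_3$.

### 2.1 The limit solution near the edge

Let $\mathcal C=\{x:\ x'\in\Gamma,\ |x_3|\le\varepsilon d(x')/4\}$, where $\varepsilon>0$ is small and fixed. We call a vector field *tame* if
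$$|G|+d\,|\nabla G|\lesssim d^{\lambda-1}\quad\text{in }\mathcal C .$$

**Proposition 2.1.** *Let $\|f\|_{H^1(\Omega_\alpha)'}\le1$. Then $|u|\lesssim1$ in $\mathcal C$ and $\nabla u$ is tame. There is a function $c_u$ on $E$, linear in $f$ and of Lipschitz norm $\lesssim1$, such that near $E$*
$$\big|\nabla u-c_u(s)\,\nabla_\perp(r^\lambda\cos\lambda\theta)\big|\lesssim r^{\lambda-1+\sigma}. \tag{2.1}$$
*Here $\nabla_\perp$ is the gradient in the plane normal to $E$.*

This is classical, and a proof is given in Appendix B.

We work in a slightly larger setting, which is needed in Section 5.2. First, we also allow $k=\mathrm i$, for which $\mathfrak a_\delta$ is real and coercive. Second, we call a datum *regular* if its limit solution satisfies the conclusions of Proposition 2.1, and if it is the sum of an element of $H^1(\Omega_\alpha)'$ and a function of $L^2(\Omega)$, both of norm $\lesssim1$. The $L^2$ part is extended by zero to the channels. From now on, $f$ and $g$ are regular.

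### 2.2 A Poincaré inequality across the wall

**Lemma 2.2.** *There is $C_0$ with the following property. Let $B$ be a ball centred on $\overline\Gamma$, of radius $\rho\ge\delta$, with $\rho$ at most a fixed small number in the case of $\Omega^\delta$. For every $\varphi\in H^1_{\rm loc}$ of the wall there is a constant $c$ such that*
$$\frac{\|\varphi-c\|_B^2}{\rho^2}+\frac{\|e^{-|x_3|/2\delta}(\varphi-c)\|_B^2}{\delta\rho}+\|\varphi^\pm-c\|^2_{L^4(\Gamma\cap B)}\lesssim\|\nabla\varphi\|^2_{C_0B}. \tag{2.2}$$

The proof is in Appendix B. Covering $\Gamma$ by balls of radius $\delta$, and then by balls of fixed radius, we obtain on $\Omega^\delta$
$$\|[\varphi]\|_{L^2(\Gamma)}^2\lesssim\delta\|\nabla\varphi\|^2_{L^2},\qquad\|\varphi\|_{L^2(\omega^\delta)}^2\lesssim\delta\|\varphi\|_{H^1}^2 . \tag{2.3}$$

Suppose that $|G|\le d^{\lambda-1}$ on $\Gamma$ and that $G$ vanishes outside $B$. Its norms in $L^{4/3}(\Gamma)$ and in $L^2(\omega^\delta)$ are $\lesssim\rho^{\lambda+1/2}$, since the drilled cells lie in $\{d\geq\delta/6\}$. Hence
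$$|\ell_G(\varphi)|\lesssim\rho^{\lambda+1/2}\|\nabla\varphi\|_{C_0B}. \tag{2.4}$$

Green's formula in $\Omega^\pm$ gives
$$\mathfrak a_\delta(u^\delta-\bar u,\varphi)=\ell_{\nabla u}(\varphi)+k^2\int_{\omega^\delta}\bar u\varphi . \tag{2.5}$$
It is first obtained for $\varphi$ vanishing near $E$. Such functions are dense, and both sides are continuous by (2.4).

### 2.3 The boundary layer corrector and its residual

Let $\zeta$ be a cut-off function supported in $\mathcal C\cap\{d\ge(A+2)\delta\}$, equal to $1$ on $\Gamma\cap\{d\geq(A+3)\delta\}$, with $|\nabla\zeta|\lesssim1/d$. Every cell that meets its support is drilled. Let $\chi^\delta=\delta\chi(x/\delta-y)$. For a tame field $G$ we define
$$\Pi_G=\chi^\delta\cdot(\zeta G)\circ P,\qquad\mathcal R_G(\varphi)=\ell_G(\varphi)-\int\nabla\Pi_G\cdot\nabla\varphi .$$
On a model wall, either $G$ or $\varphi$ will have bounded support.

Consider a drilled cell at distance $d$ from the edge. Integrating over its channel and over the part of $\mathcal C$ above and below it, we have
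$$\int|\chi^\delta|\big(1_{\omega^\delta}+|\nabla\chi^\delta|\big)\lesssim\delta^4,\qquad\int e^{|x_3|/\delta}|\nabla\chi^\delta|^2\lesssim\delta^3,\qquad\int|\chi^\delta|^2\lesssim\delta^4d . \tag{2.6}$$
Consequently, for any union of cells $\Sigma$,
$$\int_{x'\in\Sigma}|\nabla\Pi_G|^2\lesssim\delta\int_{\Sigma\cap\{d>\delta\}}d^{2\lambda-2}. \tag{2.7}$$

We use a Whitney covering of $\overline\Gamma$ by balls $B_m$ with centres $x_m\in\overline\Gamma$ and radii $\rho_m=\max(\delta,\varepsilon d(x_m))$. For small $\varepsilon$, the balls $C_0B_m$ have bounded overlap. Along an arc of the edge of length $l\ge\rho$ there are $O(l/\rho)$ balls of radius comparable to $\rho$. Let $\psi_m(x')$ be a partition of unity on $\Gamma$, with $\psi_m$ supported in $|x'-x_m|\le\rho_m/2$ and $|\nabla\psi_m|\lesssim1/\rho_m$. Then $\psi_m\zeta$ is supported in $B_m$.

**Lemma 2.3.** *Let $G$ be tame.*

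*(i) We have*
$$|\mathcal R_G(\varphi)|\lesssim\delta\sum_{m:\ \psi_mG\not\equiv0}\rho_m^{\lambda-1/2}\|\nabla\varphi\|_{C_0B_m}.$$

*(ii) Suppose that $G$ has bounded support and vanishes for $d\le(A+5)\delta$. Let $\Sigma$ be the union of the cells that meet the projection of its support. If $\nabla V$ is tame, then*
$$\Big|\ell_G(\bar V+\Pi_{\nabla V})-\delta\int_\Gamma MG\cdot\nabla V\Big|+|\mathcal R_{\nabla V}(\Pi_G)|\lesssim\delta^2\int_\Sigma d^{2\lambda-3}.$$

*Proof.* By periodization of test functions, (1.2) gives $\int\nabla\chi_i^\delta\cdot\nabla\phi=\ell_{e_i}(\phi)$ for every $\phi$ with bounded support inside that of $\zeta\circ P$. Put $F=(\zeta G)\circ P$, take $\phi=F_i\varphi$, and sum over $i$. This yields
$$\mathcal R_G(\varphi)=\ell_{(1-\zeta)G}(\varphi)+\int_{\omega^\delta}\varphi\operatorname{div}'F'+\sum_i\int\big(\varphi\nabla\chi_i^\delta-\chi_i^\delta\nabla\varphi\big)\cdot\nabla F_i . \tag{2.8}$$

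(i) The functional $\mathcal R_G$ is linear in $G$ and vanishes on constants. It therefore suffices to estimate $\mathcal R_{\psi_mG}(\varphi-c)$, where $c$ is the constant of Lemma 2.2 for $B_m$.

The first term of (2.8) occurs only if $\rho_m\lesssim\delta$, and (2.4) gives the required bound. In the other terms, $|\nabla F|\lesssim\rho_m^{\lambda-2}$. By (2.6),
$$\big\|e^{|x_3|/2\delta}(1_{\omega^\delta}+|\nabla\chi^\delta|)\big\|\lesssim\delta^{1/2}\rho_m,\qquad\|\chi^\delta\|\lesssim\delta\rho_m^{3/2}$$
in $L^2$ of the support of $F$. With (2.2), these terms are $\lesssim\rho_m^{\lambda-2}\,\delta\rho_m^{3/2}\|\nabla\varphi\|_{C_0B_m}$.

(ii) If $G$ and $\nabla V$ are constant on a cell, (1.2) shows that this cell contributes exactly $\delta^3MG\cdot\nabla V$ to $\ell_G(\bar V+\Pi_{\nabla V})$. Freezing the two fields at the centre of the cell causes an error $\lesssim\delta^4d^{2\lambda-3}$.

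For the second term, apply (2.8) with $\nabla V$ in place of $G$ and with $\varphi=\Pi_G$. The first term of (2.8) vanishes. We have $|\nabla F|\lesssim d^{\lambda-2}$ and
$$|\varphi|\lesssim|\chi^\delta|d^{\lambda-1},\qquad|\nabla\varphi|\lesssim|\nabla\chi^\delta|d^{\lambda-1}+|\chi^\delta|d^{\lambda-2}.$$
By (2.6), each cell again contributes $\lesssim\delta^4d^{2\lambda-3}$. ∎

From now on $L_0$ is a power of $2$ with $L_0\ge A+5$.

**Proposition 2.4.** *The function $w=v^\delta-\bar v-\Pi_{\nabla v}$ satisfies $\|w\|_{H^1(\Omega^\delta)}\lesssim\delta^\lambda$. If $L_0\le L\le1/\delta$ and $G=(1-\eta_2(d/L\delta))\nabla u$, then*
$$\ell_G(v^\delta)=\delta\int_\Gamma MG\cdot\nabla v+O(\delta^{2\lambda}L^{\lambda-1}). \tag{2.9}$$

*Proof.* Since $\lambda<1$, we have $\sum_{\rho_m\gtrsim\rho}\rho_m^{2\lambda-1}\lesssim\rho^{2\lambda-2}$ for $\rho\geq\delta$. Lemma 2.3(i) and the Cauchy–Schwarz inequality give
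$$|\mathcal R_{\nabla v}(\varphi)|\lesssim\delta^\lambda\|\nabla\varphi\|_{L^2},\qquad|\mathcal R_G(\varphi)|\lesssim\delta^\lambda L^{\lambda-1}\|\nabla\varphi\|_{L^2}.$$
By (2.5),
$$\mathfrak a_\delta(w,\varphi)=\mathcal R_{\nabla v}(\varphi)+k^2\int_{\omega^\delta}\bar v\varphi+k^2\int\Pi_{\nabla v}\varphi . \tag{2.10}$$
From (2.6) we get $\|\Pi_{\nabla v}\|_{L^2}+\|\Pi_G\|_{L^2}\lesssim\delta$ and $\int_{\omega^\delta}(|\Pi_{\nabla v}|+|\Pi_G|)\lesssim\delta^2$. With (2.3), the last two terms of (2.10) are $\lesssim\delta\|\varphi\|_{H^1}$. Proposition 1.1 then gives the bound on $w$.

Taking $\varphi=\Pi_G$ in (2.10), we find
$$\ell_G(w)=\mathcal R_G(w)+\int\nabla\Pi_G\cdot\nabla w=\mathcal R_G(w)+\mathcal R_{\nabla v}(\Pi_G)+O(\delta^{1+\lambda}).$$
The first term is $O(\delta^{2\lambda}L^{\lambda-1})$, and $\delta^{1+\lambda}\le\delta^{2\lambda}L^{\lambda-1}$. The errors in Lemma 2.3(ii) are $O(\delta^2(L\delta)^{2\lambda-2})$. This proves (2.9). ∎

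## 3. Analysis of the near field

In this section $J$ is admissible and $\delta=1$. We write $B_\rho=B(0,\rho)$ and $\|\cdot\|_\rho=\|\cdot\|_{B_\rho}$. Let $H_R$ be the space of the functions of $H^1(K_J)$ that vanish outside $P^{-1}(B_R)$. Lemma 2.2, applied in $B_{2R}$, gives $\|\varphi\|_R\lesssim R\|\nabla\varphi\|_R$ on $H_R$. We say that $V$ is *harmonic in $B_R$* if $\int\nabla V\cdot\nabla\varphi=0$ for all $\varphi\in H_R$. This includes the Neumann condition.

### 3.1 A decay estimate and the near field singularity

**Lemma 3.1.** *If $V$ is harmonic in $B_R$ and $1\le\rho\le R$, then*
$$\|\nabla V\|_\rho\lesssim(\rho/R)^{\lambda+3/8}\|\nabla V\|_R .$$

*Proof.* By iteration, it suffices to find $\rho_0\in(0,1)$ such that $\|\nabla V\|_{\rho_0R}\le\rho_0^{\lambda+3/8}\|\nabla V\|_R$ for all large $R$ and all $(n,J)$.

Fix a small $\rho_0$ and suppose that this fails along a sequence $V_m$ with $R_m\to\infty$. Rotate so that $n$ is fixed, rescale $B_{R_m}$ to $B_1$, and normalize so that $\|\nabla V_m\|_1=1$. The period is now $1/R_m$.

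By Lemma 2.2, after subtracting constants, the $V_m$ are bounded in $H^1$ on each side of the wall in $B_{1/C_0}$. Their jumps, and their $L^2$ norms in the channels, tend to zero there. A subsequence thus converges, weakly in $H^1$ and strongly in $L^2$ on each side, to some $V\in H^1(K\cap B_{1/C_0})$ with $\|\nabla V\|_{L^2}\le1$. Test the equations with $\bar\varphi$, where $\varphi$ is Lipschitz near the half-plane and vanishes near the edge. The volume of the channels tends to zero, so $V$ is harmonic in the wedge and satisfies the Neumann condition.

By separation of variables, the homogeneous Neumann harmonic functions of $K$ with locally finite energy have degrees $l_1\lambda+l_2$, with integers $l_1,l_2\ge0$. The least positive degree is $\lambda$. Hence $\|V-c\|_{L^2(K\cap B_{2\rho_0})}\le C\rho_0^{\lambda+3/2}$ for some constant $c$. Caccioppoli's inequality for $V_m-c$ now gives
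$$\limsup\|\nabla V_m\|_{\rho_0}\le C_1\rho_0^{\lambda+1/2},$$
with $C_1$ independent of $\rho_0$. This is a contradiction if $C_1\rho_0^{1/8}<1$. ∎

**Proposition 3.2.** *Up to an additive constant, there is a unique function $S=S_{n,J}$ that is harmonic in every $B_R$ and satisfies $\|\nabla(S-\bar S^0)\|_\rho=O(\rho^{\lambda+1/8})$ as $\rho\to\infty$. The function $W=S-\bar S^0-\Pi_{\nabla S^0}$ satisfies*
$$\int\nabla W\cdot\nabla\varphi=\mathcal R_{\nabla S^0}(\varphi) \tag{3.1}$$
*for all $\varphi$ with bounded support. Uniformly in $(n,J)$ and $\rho\ge1$,*
$$\|\nabla W\|_\rho\lesssim\rho^{1/2},\qquad\|\nabla(S-\bar S^0)\|_\rho\lesssim\rho^{\lambda+1/8}. \tag{3.2}$$

*Proof.* Green's formula gives $\int\nabla\bar S^0\cdot\nabla\varphi=-\ell_{\nabla S^0}(\varphi)$. So $S$ is harmonic if and only if (3.1) holds.

Let $W_R\in H_R$ solve (3.1) for all $\varphi\in H_R$. The balls with $C_0B_m\cap B_R\neq\emptyset$ satisfy $\sum\rho_m^{2\lambda-1}\lesssim R$. Lemma 2.3(i) therefore gives $\|\nabla W_R\|_R\lesssim R^{1/2}$. The difference $W_{2R}-W_R$ is harmonic in $B_R$, so
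$$\|\nabla(W_{2R}-W_R)\|_\rho\lesssim(\rho/R)^{\lambda+3/8}R^{1/2}\qquad(1\le\rho\le R).$$
Since $\lambda+3/8>1/2$, we can sum over dyadic $R\ge\rho$. The gradients converge locally to that of a solution $W$ satisfying the first bound in (3.2).

The second bound follows from (2.7), which gives $\|\nabla\Pi_{\nabla S^0}\|_\rho^2\lesssim\rho^{2\lambda}\ln(2\rho)$. Uniqueness follows from Lemma 3.1 on letting $R\to\infty$. ∎

By uniqueness, translating $J$ along the edge translates $S$.

**Lemma 3.3.** *We have $|\mu_L(n,J)|\lesssim1$. For $L\ge L_0$,*
$$\Big|\mu_{2L}(n,J)-\tfrac14\mu_L(n,J+L\tau)-\tfrac12\mu_L(n,J)-\tfrac14\mu_L(n,J-L\tau)\Big|\lesssim L^{\lambda-1}. \tag{3.3}$$

*Proof.* The hat function satisfies $\frac12\eta_1(t/2)=\frac14\eta_1(t+1)+\frac12\eta_1(t)+\frac14\eta_1(t-1)$. Hence the expression in (3.3) equals $\ell_G(S)-\int_\Gamma MG\cdot\nabla S^0$, where
$$G=\frac1{2L}\,\eta_1\Big(\frac t{2L}\Big)\Big(\eta_2\Big(\frac d{2L}\Big)-\eta_2\Big(\frac dL\Big)\Big)\nabla S^0 .$$
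The field $LG$ is tame and is supported where $|t|\le2L$ and $L\le d\le4L$. By (3.1),
$$\ell_G(S)=\ell_G(\bar S^0+\Pi_{\nabla S^0})+\mathcal R_{\nabla S^0}(\Pi_G)+\mathcal R_G(W).$$
By Lemma 2.3(ii), the first two terms equal $\int_\Gamma MG\cdot\nabla S^0+O(L^{2\lambda-2})$. The last term involves $O(1)$ balls of radius comparable to $L$. By Lemma 2.3(i) and (3.2), it is $O(L^{-1}L^{\lambda-1/2}L^{1/2})$. This proves (3.3).

For $L\le L_0$, the coefficient $\mu_L$ is bounded by (2.4) and (3.2). Summing (3.3) over dyadic $L$ gives the uniform bound. ∎

### 3.2 Dependence on the geometry

The next lemma says that an approximate near field in a large ball determines $\mu_L$. We always assume that $R$ is large and that $R\ge3C_0L$.

**Lemma 3.4.** *Let $|c|,|c'|\lesssim1$ and $N\geq1$. Suppose that $V$ satisfies*
$$\Big|\int\nabla V\cdot\nabla\varphi\Big|\le NR^{-1/4}\|\nabla\varphi\|_R\quad(\varphi\in H_R),\qquad\|\nabla(V-c\bar S^0)\|_R\le NR^{\lambda+1/8}. \tag{3.4}$$
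*Then*
$$\|\nabla(V-cS)\|_\rho\lesssim N\rho^{\lambda+3/8}R^{-1/4}\qquad(1\le\rho\le R). \tag{3.5}$$
*If $G$ is supported in $B_{3L}$ and $|G-c'\eta_L\nabla S^0|\lesssim R^{-1}d^{\lambda-1}$ on the half-plane, then*
$$\big|L^{-1}\ell_G(V)-cc'\big(\mu_L(n,J)+I_L(n)\big)\big|\lesssim NL^2R^{-1/4}. \tag{3.6}$$

*Proof.* Let $V_0\in H_R$ be the projection of $V$ for the Dirichlet integral. Then $\|\nabla V_0\|_R\le NR^{-1/4}$. The function $V-V_0-cS$ is harmonic in $B_R$, and the norm of its gradient there is $\lesssim NR^{\lambda+1/8}$ by (3.2). Lemma 3.1 gives (3.5).

To obtain (3.6), apply (2.4) to $\ell_G(V-cS)$ and to $\ell_{G-c'\eta_L\nabla S^0}(cS)$. Then use (3.5) and the bound $\|\nabla S\|_\rho\lesssim\rho^{\lambda+1/2}$, with $\rho=3C_0L$. ∎

We compare two walls by a change of variables that does not deform the channels. Let $\Psi$ be a smooth map of $B_{2R}$ that preserves $X_3$, and let $\mathbf b$ be a horizontal vector. Assume that
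$$|\Psi-\mathrm{id}|+|\nabla\Psi-\mathrm I|+|\mathbf b|\lesssim R^{-3}.$$
The set $\{X_3=0,\ d\ge1/6\}$ contains all drilled cells and lies at positive distance from the complement of $K$. Fix a Lipschitz function $0\le\vartheta\le1$ that vanishes on this set and equals $1$ within a fixed distance of the complement of $K$. Put
$$\Phi=\vartheta\Psi+(1-\vartheta)(\mathrm{id}+\mathbf b). \tag{3.7}$$
Then $|\nabla\Phi-\mathrm I|\lesssim R^{-3}$, so $\Phi$ is bi-Lipschitz. It preserves $X_3$ and agrees with $\Psi$ outside $K$. By injectivity, a point $X\in B_R$ lies in $K$ if and only if $\Phi(X)$ lies in $\Psi(K\cap B_{2R})$. On the drilled cells $\Phi$ is the translation by $\mathbf b$, and we extend it to the channels by this translation.

The point $\widetilde X=\Psi^{-1}\Phi(X)$ satisfies $|\widetilde X-X|\lesssim R^{-3}$, and equals $X$ near the complement of $K$, in particular near the edge. Therefore
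$$\nabla S^0(\widetilde X)=\nabla S^0(X)+O(R^{-3}r^{\lambda-1}). \tag{3.8}$$

**Lemma 3.5.** *Let $(n,J)$ and $(n',J')$ be admissible. Suppose that $|n-n'|\le R^{-4}$, and that $J'$ coincides with $J+\mathbf b$ in $B_{2R}$ for some $|\mathbf b|\le R^{-4}$. Then*
$$|\mu_L(n,J)-\mu_L(n',J')|\lesssim L^2R^{-1/4}.$$

*Proof.* Let $\Psi$ be the rotation taking $n$ to $n'$, and let $V=S_{n',J'}\circ\Phi$. This function solves a divergence form equation whose matrix is $\mathrm I+O(R^{-3})$. Together with (3.2) and (3.8), this gives (3.4) with $c=1$ and $N\lesssim1$.

Changing variables in (1.1) turns the first term of $\mu_L(n',J')$ into $L^{-1}\ell_G(V)$. By (3.8), $G$ satisfies the hypothesis of Lemma 3.4 with $c'=1$. Finally, $|I_L(n)-I_L(n')|\lesssim LR^{-4}$. The claim follows from (3.6). ∎

Letting $R\to\infty$ shows that $\mu_L$ is continuous under local convergence of $(n,J)$. This gives the measurability of the integrands used below.

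### 3.3 The averaged coefficients

Let $\langle\mu_L\rangle(n)$ be the integral in (1.4). Since $J_{n,y}\pm L\tau=J_{n,y\pm L\tau}$, averaging (3.3) over $y$ shows that the limit (1.4) exists, and that
$$|\mu(n)-\langle\mu_L\rangle(n)|\lesssim L^{\lambda-1}. \tag{3.9}$$

Call $y$ *critical for $n$* if some $j\in\mathbb Z^2+y$ with $|j|\le3R$ satisfies $|d(j)-a|\le R^{-2}$. These two conditions confine $j$ to a strip of area $O(R^{-1})$. So the critical points have measure $\lesssim R^{-1}$ in $\mathbb T^2$.

If $y$ is not critical for $n$, and $|n-n'|,|y-y'|\le R^{-4}$, then $J_{n',y'}$ coincides with $J_{n,y}+y'-y$ in $B_{2R}$. Hence
$$|\mu_L(n,J_{n,y})-\mu_L(n',J_{n',y'})|\lesssim L^2R^{-1/4}. \tag{3.10}$$
Take $y'=y$ and $R=L^{16}$, integrate in $y$, and use (3.9). This gives $|\mu(n)-\mu(n')|\lesssim L^{\lambda-1}$ whenever $|n-n'|\le L^{-64}$. Thus $\mu$ is Hölder continuous.

Now let $n$ be rational and $1\le b\le A-1$. Let $J^b$ be a half-lattice whose first row lies at $d=b$. It is periodic along the edge, with period $1/p(n)$. We define
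$$\nu(n,b)=\lim_{L\to\infty}\ p(n)\int_0^{1/p(n)}\mu_L(n,J^b+t\tau)\,dt . \tag{3.11}$$
By (3.3), the limit exists and is reached with error $O(L^{\lambda-1})$. By Lemma 3.5, it is continuous in $b$.

## 4. Matching along the edge

We now compare $v^\delta$, near each point of $E$, with the near field of a model wall. Throughout this section,
$$L\ge L_0,\qquad R\ge3C_0L,\qquad\delta^\sigma R^3\le1 . \tag{4.1}$$
In particular $\delta\le\delta^{1-\lambda}\le R^{-6}$.

Fix $s\in E$. Take $n=n(s)$ and $\tau=\gamma'(s)$, and use the variable $X=(x-\gamma(s))/\delta$. In $B_{2R}$, the rescaled signed distance to $E$ differs from $-X\cdot n$ by $O(\delta R^2)=O(R^{-4})$. Hence there is an admissible set $J_s$ that coincides in $B_{2R}$ with $(\mathcal J^\delta-\gamma(s))/\delta$. Outside $B_{2R}$ we take it equal to $J_{n(s),y(s)}$, where $y(s)=y-\gamma(s)/\delta$.

Define $\Phi$ by (3.7), with $\mathbf b=0$ and
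$$\Psi(t\tau+z_1n+z_2e_3)=\frac{\gamma(s+\delta t)-\gamma(s)}\delta+z_1n(s+\delta t)+z_2e_3 .$$
Then $X\mapsto\gamma(s)+\delta\Phi(X)$ maps the part of $K_{J_s}$ in $B_R$ onto a part of $\Omega^\delta$. We set
$$V_s(X)=\delta^{-\lambda}v^\delta(\gamma(s)+\delta\Phi(X)).$$

By (2.1), (3.8), (4.1) and the Lipschitz continuity of $c_u$,
$$\delta^{1-\lambda}(\nabla u)(\gamma(s)+\delta\Phi(X))=c_u(s)\nabla S^0(X)+O(R^{-1}r^{\lambda-1})\quad\text{in }K\cap B_R. \tag{4.2}$$
The same holds for $v$.

**Lemma 4.1.** *The function $V_s$ satisfies (3.4) with $c=c_v(s)$ and $N=N(s)$, where $\|N\|_{L^2(E)}\lesssim1$.*

*Proof.* For a function $\varphi$ on $\Omega^\delta$, put $\varphi_s=\delta^{-\lambda}\varphi(\gamma(s)+\delta\Phi)$. Let $T$ be the tube of radius $2\delta R$ around $E$. By scaling and Fubini's theorem,
$$\int_E\|\nabla\varphi_s\|_R^2\,ds\lesssim R\delta^{-2\lambda}\|\nabla\varphi\|_{L^2(P^{-1}T)}^2,\qquad\int_E\|\varphi_s\|_R^2\,ds\lesssim R\delta^{-2\lambda-2}\|\varphi\|_{L^2}^2 . \tag{4.3}$$
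Proposition 2.4 and (2.7) give
$$\|\nabla(v^\delta-\bar v)\|^2_{L^2(P^{-1}T)}\lesssim\delta^{2\lambda}R^{2\lambda-1}\ln R .$$
So $\|\nabla(V_s-\bar v_s)\|_R$ has norm $\lesssim R^{\lambda+1/8}$ in $L^2(E)$. By (4.2), $\|\nabla(\bar v_s-c_v(s)\bar S^0)\|_R\lesssim R^{\lambda-1/2}$. This proves the second bound in (3.4). It also shows that $\|\nabla V_s\|_R$ has norm $\lesssim R^{\lambda+1/2}$ in $L^2(E)$.

Let $\tilde g$ be the $L^2$ part of $g$. Changing variables in the equation for $v^\delta$ gives, for $\varphi\in H_R$,
$$\Big|\int\nabla V_s\cdot\nabla\varphi\Big|\lesssim\Big(R^{-3}\|\nabla V_s\|_R+\delta^2R\big(\|V_s\|_R+\|\tilde g_s\|_R\big)\Big)\|\nabla\varphi\|_R .$$
By (4.3) and Proposition 1.1, the bracket has norm $\lesssim R^{-3/2}+\delta^{1-\lambda}R^{3/2}\lesssim R^{-1/4}$ in $L^2(E)$. ∎

Write
$$\mathfrak b^\delta(u,v)=\delta\,\mathfrak b(u,v)+m_\Theta\,\delta\ln\frac1\delta\int_Ec_uc_v\,ds .$$
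For data in $H^1(\Omega_\alpha)'$, this equals $\langle g,u_\Gamma^\delta-u\rangle$.

**Proposition 4.2.** *Under (4.1),*
$$\langle g,u^\delta-u\rangle=\mathfrak b^\delta(u,v)+\delta^{2\lambda}\int_E\mu_L(n(s),J_s)\,c_uc_v\,ds+O\big(\delta^{2\lambda}(L^{\lambda-1}+L^2R^{-1/4})\big).$$

*Proof.* Take $\varphi=v^\delta$ in (2.5). Since $\mathfrak a_\delta$ is symmetric, we obtain the reciprocity identity
$$\langle g,u^\delta-u\rangle=\ell_{\nabla u}(v^\delta)+k^2\int_{\omega^\delta}\bar u\,v^\delta .$$
We evaluate the last integral, and then the two parts of $\ell_{\nabla u}$ given by the cut-off $\eta_2(d/L\delta)$.

*The channels.* Write $v^\delta=\bar v+\Pi_{\nabla v}+w$. The corrector contributes $O(\delta^2)$. By (2.3) and Proposition 2.4, $w$ contributes $O(\delta^{1+\lambda})$. The function $\nabla(uv)$ is integrable on $\Gamma$, and the part of $\Gamma$ not covered by drilled cells has area $O(\delta)$. Hence
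$$\int_{\omega^\delta}\bar u\,v^\delta=\delta|\omega|\int_\Gamma uv+O(\delta^{1+\lambda}).$$

*The part away from the edge.* It is given by (2.9). On $\Gamma$ near $E$, (2.1) gives
$$M\nabla u\cdot\nabla v=M\xi(n)\cdot\xi(n)\,c_uc_v\,d^{2\lambda-2}+O(d^{2\lambda-2+\sigma}),$$
and the area element is $1+O(d)$ in the coordinates $(s,d)$. For $\Theta=2\pi$ we have $M\xi\cdot\xi=m_\Theta$. The definitions of $\mathfrak b$ and $I_L$ then give
$$\delta\int_\Gamma\big(1-\eta_2(d/L\delta)\big)M\nabla u\cdot\nabla v+\delta k^2|\omega|\int_\Gamma uv=\mathfrak b^\delta(u,v)-\delta^{2\lambda}\int_EI_L(n)\,c_uc_v\,ds+O\big(\delta(L\delta)^{2\lambda-1+\sigma}\big).$$
By (4.1), the last error is $O(\delta^{2\lambda}L^2R^{-3})$.

*The part near the edge.* Let $s(x')$ be the arclength of the projection of $x'$ on $E$. Then
$$\eta_2(d/L\delta)\nabla u=\frac1{L\delta}\int_EG_s\,ds,\qquad G_s=\eta_1\Big(\frac{s(x')-s}{L\delta}\Big)\eta_2\Big(\frac d{L\delta}\Big)\nabla u .$$
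Changing variables in (1.1) gives $\ell_{G_s}(v^\delta)=\delta^{2\lambda+1}\ell_{\widehat G_s}(V_s)$. Here $\widehat G_s$ is $\delta^{1-\lambda}G_s(\gamma(s)+\delta\Phi)$ multiplied by the Jacobian of $\Phi$ in the plane, which equals $1$ on the drilled cells. By (4.2), $\widehat G_s$ satisfies the hypothesis of Lemma 3.4 with $c'=c_u(s)$. Lemma 4.1 and (3.6) yield
$$\frac1{L\delta}\int_E\ell_{G_s}(v^\delta)\,ds=\delta^{2\lambda}\int_E\big(\mu_L(n(s),J_s)+I_L(n(s))\big)c_uc_v\,ds+O(\delta^{2\lambda}L^2R^{-1/4}).$$
When the three contributions are added, the terms containing $I_L$ cancel. ∎

## 5. Error estimates and proofs of the theorems

### 5.1 Proof of Theorem 1.2

It remains to average the rapidly varying density in Proposition 4.2. Cut $E$ into $O(R^4)$ arcs $I$, of length $\lesssim R^{-4}$, on each of which $n(s)$ stays within $R^{-4}$ of a fixed vector $n_I$. Cut $\mathbb T^2$ into $O(R^8)$ squares $Q$ of diameter at most $R^{-4}$.

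Call $Q$ *bad for $I$* if all its points are critical for $n_I$. The bad squares have total measure $\lesssim R^{-1}$. In every other square choose a non-critical point $y_Q$.

Let $s\in I$ and $y(s)\in Q$, with $Q$ not bad. The curvature of $E$ changes rescaled distances by $O(R^{-4})$ only, so $J_s=J_{n(s),y(s)}$. By (3.10), $\mu_L(n(s),J_s)$ is within $O(L^2R^{-1/4})$ of $\mu_L(n_I,J_{n_I,y_Q})$. The same is true of $\mu_L(n(s'),J_{n(s'),y'})$ for all $s'\in I$ and $y'\in Q$.

The set $\{s\in I:y(s)\in Q\}$ has length $|I||Q|+O(\mathcal D(\delta))$. The function $\mu_L$ is bounded, and $c_uc_v$ is Lipschitz. Summing over the $O(R^{12})$ pairs $(I,Q)$, we obtain
$$\Big|\int_E\big(\mu_L(n(s),J_s)-\langle\mu_L\rangle(n(s))\big)c_uc_v\,ds\Big|\lesssim L^2R^{-1/4}+R^{12}\mathcal D(\delta). \tag{5.1}$$

Choose $R=(\delta+\mathcal D(\delta))^{-\sigma/4}$, and let $L$ be the largest power of $2$ not exceeding $R^{1/16}$. If $R$ exceeds a fixed constant, then (4.1) holds. Also $L^2R^{-1/4}\le R^{-1/8}$, and $R^{12}\mathcal D(\delta)\le R^{-4}$ because $\sigma\le1/4$. Proposition 4.2, (5.1) and (3.9) give
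$$\Big|\langle g,u^\delta-u\rangle-\mathfrak b^\delta(u,v)-\delta^{2\lambda}\int_E\mu(n)\,c_uc_v\,ds\Big|\lesssim\delta^{2\lambda}\big(\delta+\mathcal D(\delta)\big)^\beta \tag{5.2}$$
for all regular data. If $R$ is below that constant, (5.2) follows from Proposition 4.2 with fixed $L$ and $R$. Taking the supremum over the unit ball of $H^1(\Omega_\alpha)'$ proves (1.5).

After averaging over $y$, the length of $\{s\in I:y(s)\in Q\}$ becomes exactly $|I||Q|$. So (5.1) holds in the mean without the term $\mathcal D$, which proves item 3.

For items 1 and 2 we use the Erdős–Turán–Koksma inequality [8]. For every $N\ge1$ it gives
$$\mathcal D(\delta)\lesssim\frac1N+\sum_{l\in\mathbb Z^2,\ 0<|l|_\infty\le N}\ \sup_I\Big|\int_Ie^{2\pi\mathrm i\,l\cdot\gamma(s)/\delta}ds\Big| .$$
Fix $l$ and $z>0$. Insert a smooth cut-off and integrate by parts where $|l\cdot\gamma'|\ge z$. This bounds the integral by $C_{l,z}\delta+|\{|l\cdot\gamma'|\le2z\}|$, uniformly in $I$. The equation $l\cdot\gamma'(s)=0$ means that $n(s)$ is parallel to $l$. Under the hypothesis of item 1, the last measure therefore tends to zero with $z$, and $\mathcal D(\delta)\to0$.

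Under the hypothesis of item 2, there is $q$ such that $\sum_{i=1}^q|e\cdot\gamma^{(i)}(s)|\gtrsim1$ for all $s$ and all horizontal unit vectors $e$. Van der Corput's lemma [22, Chapter VIII] bounds each integral by $C\delta^{1/q}$. Hence $\mathcal D(\delta)\lesssim N^{-1}+N^2\delta^{1/q}$, and we take $N\approx\delta^{-1/(3q)}$. ∎

### 5.2 Proof of Theorem 1.3

Hölder continuity was proved in Section 3.3. The monotonicity rests on the fact that every hole near the edge carries a definite amount of energy.

**Lemma 5.1.** *There is $\kappa>0$ such that $\|\nabla S_{n,J}\|^2_{L^2(j+\omega)}\ge2\kappa$ for all admissible $(n,J)$ and all $j\in J$ with $d(j)\le A$.*

*Proof.* After a translation along the edge, $|j|\le A$. Suppose that the norm tends to zero along a sequence. We may assume that $n$ and $j$ converge.

Let $O$ be the connected open set formed by the upper half-space, the channel $\omega$ and its upper mouth. By (3.2), after subtracting constants, a subsequence of $S(\cdot+j)$ converges locally to a harmonic function on $O$. Its gradient vanishes in $\omega$, so it is constant.

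Now pass to the limit in the second bound of (3.2), restricted to the upper half-space. Since $|\nabla S^0|=\lambda r^{\lambda-1}$, we get $\rho^{\lambda+1/2}\lesssim\rho^{\lambda+1/8}$ for all large $\rho$. This is impossible. ∎

The coefficient $\mu$ depends neither on $k$ nor on the global geometry, so we may choose both. Take $k=\mathrm i$. Let $c$ be a real smooth function on $E$, let $\psi$ be a smooth cut-off equal to $1$ near $r=0$, and put
$$u=c(s)\psi(r)\,r^\lambda\cos\lambda\theta,\qquad f=g=(1-\Delta)u .$$
Then $u$ satisfies the Neumann condition and $|f|\lesssim r^{\lambda-1}$. So $f$ is a regular datum, and $c_u=c$.

Let $u_a^\delta$ and $u_{a'}^\delta$ be the solutions for two margins $a'<a$. Let $\mathcal N$ be the set of holes drilled for $a'$ but not for $a$. The number $\langle f,u_a^\delta\rangle$ is the maximum of $2\langle f,\varphi\rangle-\mathfrak a_\delta(\varphi,\varphi)$ over real $\varphi$. Taking for $\varphi$ the restriction of $u_{a'}^\delta$ gives
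$$\langle f,u_a^\delta-u_{a'}^\delta\rangle\ge\sum_{j\in\mathcal N}\|\nabla u_{a'}^\delta\|^2_{L^2(j+\delta\omega)} .$$

Let $s_j$ be the projection of $j$ on $E$, and take $R=\delta^{-\sigma/3}$. For $|s-s_j|\le\delta/2$, use Lemma 4.1, then (3.5) with a fixed $\rho$, and then Lemma 5.1. This gives
$$\delta^{-2\lambda-1}\|\nabla u_{a'}^\delta\|^2_{L^2(j+\delta\omega)}\ge\kappa\,c(s)^2-CN(s)^2R^{-1/2}.$$
Integrate over these arcs, which have bounded overlap, and sum over $j$. Uniformly in $y$,
$$\delta^{-2\lambda}\langle f,u_a^\delta-u_{a'}^\delta\rangle\ge\kappa\,\delta\sum_{j\in\mathcal N}c(s_j)^2-o(1). \tag{5.3}$$

Take $\Gamma$ to be a disc. By (5.2), the left side tends to $\int_E(\mu_a-\mu_{a'})c^2\,ds$, uniformly in $y$. The mean over $y$ of $\delta\sum_{\mathcal N}c(s_j)^2$ equals
$$\delta^{-1}\int_{\{a'\delta<d\le a\delta\}}c(s(x'))^2\,dx',$$
which tends to $(a-a')\int_Ec^2\,ds$. Since $c$ is arbitrary and $\mu$ is continuous, $\mu_a-\mu_{a'}\ge\kappa(a-a')$.

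Return to the original problem, with $k>0$. The conjugate $v=u^*$ is the limit solution for the datum
$$\langle g,\varphi\rangle=\langle f,\varphi^*\rangle^*-2\mathrm ik\int_{\Gamma_R}u^*\varphi ,$$
which belongs to $H^1(\Omega_\alpha)'$. For this datum, $\langle g,\mathcal E[\mu_a(n)]\rangle=\int_E\mu_a(n)|c_u|^2\,ds$. If $c_u\not\equiv0$, this is strictly increasing in $a$, so it vanishes at most once. ∎

### 5.3 Proof of Theorem 1.4

Fix $L$ and $R=L^{16}$ in Proposition 4.2. On $E_0$ we use (5.1), with the discrepancy restricted to arcs of $E_0$. It tends to zero by the argument for item 1 of Theorem 1.2.

On $E_i$, at distance more than $3\delta R$ from its ends, $J_s$ is a translate along the edge of $J^{b_i^\delta}$. There $\mu_L(n_i,J_s)$ is a bounded function of $s$ with period $\delta/p(n_i)$. Its mean is $\nu(n_i,b_i^\delta)+O(L^{\lambda-1})$ by (3.11). Since $c_uc_v$ is Lipschitz, replacing this function by its mean costs $O(\delta R)$. Letting first $\delta\to0$ and then $L\to\infty$ proves the expansion, for all regular data.

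It remains to show that $\nu(n,\cdot)$ is not constant. Put $p=p(n)$ and let $a<b\le a+1$. Take an edge with one segment of normal $n$ and positive curvature elsewhere. Use the datum of Section 5.2, with $c\not\equiv0$ supported inside the segment. Choose $y$ so that a row lies at distance exactly $b\delta$ from the segment.

Compare the margin $b$ with a margin $a'\geq1$ in $(b-p,b)$. Their first drilled rows are at distances $(b+p)\delta$ and $b\delta$. The holes of a row are $\delta/p$ apart, so $\delta\sum_{\mathcal N}c(s_j)^2\to p\int_Ec^2\,ds$. The expansion just proved and (5.3) give
$$\nu(n,b+p)-\nu(n,b)\ge\kappa p .$$
Letting $b\downarrow a$, we find $\nu(n,a+p)>\nu(n,a)$. By continuity, $\nu(n,\cdot)$ is not constant on $(a,a+p]$. ∎

## Appendix A. Proof of Proposition 1.1

Both problems are Fredholm of index zero. If $\mathfrak a_0(w,\cdot)=0$, the imaginary part of $\mathfrak a_0(w,w^*)$ gives $w=0$ on $\Gamma_R$. The extension of $w|_{\Omega^+}$ by zero across $\Gamma_R$ then solves the Helmholtz equation locally. By analyticity and connectedness, $w=0$ in $\Omega$.

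Suppose that the uniform estimate fails. Then there are $\delta_m\to0$, positions $y_m$, and functions $w_m$ of unit $H^1$ norm such that $\|\mathfrak a_{\delta_m}(w_m,\cdot)\|\to0$. Along a subsequence, the restrictions to $\Omega^\pm$ converge weakly in $H^1$, and strongly in $L^2$ together with their traces. By (2.3), the limit $w$ belongs to $H^1(\Omega)$, and $w_m\to0$ in $L^2$ of the channels.

The functions $\varphi\in H^1(\Omega)$ that vanish near $E$ and are smooth near $\Gamma$ are dense, because $E$ has zero capacity. Testing with $\bar\varphi$ gives $\mathfrak a_0(w,\varphi)=0$, so $w=0$. Testing with $w_m^*$ then gives $\|w_m\|_{H^1}\to0$, a contradiction. The estimate implies uniqueness, and hence existence. ∎

## Appendix B. Technical results

### B.1 Proof of Proposition 2.1

In the coordinates $x=\gamma(s)+z_1n(s)+z_2e_3$, the domain is locally the product of $E$ and a plane sector. With $\mathfrak j=1+\varkappa(s)z_1$, where $\varkappa$ is the curvature,
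$$\Delta=\Delta_z+\varkappa\,\mathfrak j^{-1}\partial_{z_1}+(\mathfrak j^{-1}\partial_s)^2 .$$
Difference quotients in $s$ show that every $\partial_s^lu$ is in $H^1$ near $E$. Thus $u(s,\cdot)\in H^1$ and $\Delta_zu(s,\cdot)\in L^2$ depend smoothly on $s$, and $u(s,\cdot)$ satisfies the Neumann condition.

We use the following result in a sector [11; 12, Chapter 2]. If $w\in H^1$ satisfies the Neumann condition and $\Delta w\in L^2$, then near the vertex
$$w=c\,r^\lambda\cos\lambda\theta+w_{\rm reg},\qquad w_{\rm reg}\in H^2,$$
where $c$ and $w_{\rm reg}$ depend linearly and boundedly on $(w,\Delta w)\in H^1\times L^2$. For $\Theta=2\pi$, splitting $w$ into even and odd parts reduces this to a Neumann problem and a mixed problem in a half-disc.

Consequently $c_u$ is smooth, and $u_{\rm reg}=u-c_u\,r^\lambda\cos\lambda\theta$ is smooth in $s$ with values in $H^2$. Hence $u$ is bounded, and $\nabla u_{\rm reg}(s,\cdot)$ is bounded in $L^q$ for $q=2/\sigma$, uniformly in $s$.

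The function $u_{\rm reg}$ satisfies the Neumann condition, and $\Delta u_{\rm reg}=O(r^{\lambda-1})$. The local gradient estimate, on boxes of size comparable to $r$, gives
$$|\nabla u_{\rm reg}|\lesssim r^{-2/q}+r^\lambda\lesssim r^{-\sigma}=r^{\lambda-1+\sigma}.$$
This proves (2.1). Interior estimates give the bounds in $\mathcal C$, including the one on $\nabla^2u$. ∎

### B.2 Proof of Lemma 2.2

To a drilled cell $j+\delta Y$ attach the set $C_j$ formed by its channel and by two boxes based on the cell, one on each side. The cell is at distance at least $\delta/6$ from the edge. So the boxes lie in $\Omega^\pm$ if their height is a small fixed multiple of $\delta$. The set $C_j$ is a rescaled copy of a fixed connected finite union of Lipschitz domains. Hence, for some constant $c_j$,
$$\delta^{-2}\|\varphi-c_j\|^2_{L^2(C_j)}+\delta^{-1}\|\varphi^\pm-c_j\|^2_{L^2(j+\delta Y)}\lesssim\|\nabla\varphi\|^2_{L^2(C_j)} . \tag{B.1}$$

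Let $B'$ be a fixed multiple of $B$, large enough to have two properties. It contains the sets $P(C_j)$ of all drilled cells that meet $B$. It also contains those of a family of drilled cells of total area $\gtrsim\rho^2$. Put $\mathcal G=\|\nabla\varphi\|_{C_0B}$, with $C_0$ large.

The two sides of the wall are Lipschitz domains. So there are constants $c^\pm$ such that $\varphi-c^\pm$ extends from $\Omega^\pm\cap B'$ to a compactly supported function on $\mathbb R^3$ whose gradient has norm $\lesssim\mathcal G$. By the Sobolev and trace inequalities, this extension is $\lesssim\mathcal G$ in $L^6(\mathbb R^3)$ and in $L^4$ of every horizontal plane. Hölder's inequality then gives (2.2) on each side, with $c=c^\pm$. It also gives $\|\varphi^\pm-c^\pm\|^2_{L^2(\Gamma\cap B')}\lesssim\rho\,\mathcal G^2$.

Summing (B.1) over the cells in $B'$, we obtain
$$\rho^2|c^+-c^-|^2\lesssim(\rho+\delta)\,\mathcal G^2,\qquad\|\varphi-c^+\|^2_{L^2(\omega^\delta\cap P^{-1}B)}\lesssim\delta\rho\,\mathcal G^2 .$$
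Thus (2.2) holds with $c=c^+$. ∎
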